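\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Late time energy density of the false vacuum\\ as an infinite interacting quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy density of a false vacuum which fills an infinite space. The law $\Lambda(t)=\Lambda_{bare}+d/t^{2}$ has been derived in the literature from the survival amplitude of one unstable state, and carried over to extended systems by dividing by the volume. We consider a lattice of unstable cells, in any dimension, coupled by a domain wall energy, and take the infinite volume limit at fixed time. For an interval of couplings we prove that the limit exists after a time independent of the volume, and we find its late time form. Let the energy distribution of one cell behave as $(E-E_{min})^{\lambda}$ at the threshold. For $\lambda>0$ the $1/t^{2}$ law holds, with $d$ changed by the interaction. For $\lambda=0$, which includes the Breit--Wigner distribution, an arbitrarily weak interaction replaces it by $\ln t/t^{2}$. For $-\frac12<\lambda<0$ the leading term is of order $t^{-2-2\lambda}$. The coefficients of these two new laws are given in closed form. For a narrow resonance the coupling may be a fixed fraction of the resonance energy, however small the width is.
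\end{abstract}

\section{Introduction}

The quantum theory of the false vacuum goes back to Coleman and Callan \cite{coleman,callan}, who computed the rate per unit volume at which it decays. A constant rate means an exponential decay law. Khalfin \cite{khalfin} had shown earlier that such a law cannot hold for all times when the energy is bounded from below. Krauss and Dent \cite{krauss} observed that the non--exponential tail may matter in cosmology, because the surviving regions inflate. They assumed that estimates made for one unstable particle remain valid per unit volume.

Urbanowski \cite{source} (see also \cite{ku1}) turned from the survival probability to the instantaneous energy of the unstable state. For an energy distribution with threshold exponent $0\le\lambda<1$ he found that this energy approaches $E_{min}$ as $1/t^{2}$, and he concluded that $\Lambda(t)=\Lambda_{bare}+d/t^{2}$. Later papers gave the higher terms, all even in $1/t$, described the transition region, and built cosmological models on this law \cite{ru,ssu,ku2,ku3}. Logarithmic thresholds were treated by Giraldi \cite{giraldi}. All these works start from a single energy distribution. In the recent study \cite{feng} the extension of the late time picture to field theory is still a conjecture.

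The passage to an energy density is a real gap. If the one--state formula is applied to a volume $V$ with a fixed distribution, the correction is of order $1/(Vt^{2})$ and vanishes as $V\to\infty$. If it is applied to each small region separately, the regions have been assumed not to interact. For an interacting system it is not even clear that the limit exists. The instantaneous energy has the survival amplitude in its denominator, and the zeros of this amplitude can accumulate on the time axis as the volume grows \cite{heyl}.

The many--body results closest to this problem are of three kinds. Del Campo \cite{campo} found late time power laws for a finite number of particles. Amplitudes of infinite free or conformal systems have been obtained from an analogy with the Casimir effect \cite{gambassi,carignano}. Wild and Alhambra \cite{wild} controlled the amplitude of general local systems uniformly in the volume, but only for short times. We know of no derivation of the Khalfin tail, or of the law of \cite{source}, for infinitely many interacting unstable regions.

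The aim of this paper is to give such a derivation, and to find out when the $1/t^{2}$ law survives the interaction and what replaces it when it does not. The proofs are in the Appendix.

\section{Briefly about an extended false vacuum}

We use units $\hbar=c=1$ and measure energies from the threshold, so that $E_{min}=0$. One cell has a Hamiltonian $H_{0}\ge0$ and a normalized unstable state $|M\rangle$ with the energy distribution
\begin{equation}
\omega(E)=E^{\lambda}\eta(E),\qquad \lambda>-\tfrac12,\qquad \eta_{0}=\eta(0)>0 .
\label{omega}
\end{equation}
We assume that $\eta$ is holomorphic in a neighbourhood of a closed sector $|\arg E|\le\theta$, vertex included, where $0<\theta<\pi/4$ may be arbitrarily small. We also assume that $|\omega(E)|\le C|E|^{-1-\delta_{0}}$ for large $E$ in this sector, with some $\delta_{0}>0$.

The survival amplitude of the cell is $a(t)=A(it)$, where
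\[
A(s)=\int_{0}^{\infty}\omega(E)\,e^{-sE}\,dE .
\]
Rotating the contour continues $A$ to $|\arg s|<\pi/2+\theta$. In every closed subsector $|A(s)|\le C(1+|s|)^{-\lambda-1}$, and Watson's lemma gives, for large $s$,
\begin{equation}
A(s)=\frac{A_{0}}{s^{\lambda+1}}\Big[1+\frac{c_{2}}{s}+O(s^{-2})\Big],\qquad
-\frac{A'(s)}{A(s)}=\frac{\lambda+1}{s}+\frac{c_{2}}{s^{2}}+O(s^{-3}).
\label{watson}
\end{equation}
Here $A_{0}=\Gamma(\lambda+1)\eta_{0}$ and $c_{2}=(\lambda+1)\eta'(0)/\eta_{0}$. At $s=it$ the real part of the second formula is $-c_{2}/t^{2}+\ldots$, which is the result of \cite{source}.

Now place a copy of the cell at each point of a finite set $G\subset\mathbb{Z}^{D}$, $D\ge1$. Let $P_{x}$ be the projector $|M\rangle\langle M|$ of the cell $x$. The Hamiltonian and the false vacuum are
\begin{equation}
H_{G}=\sum_{x\in G}H_{0,x}+J\sum_{\langle xy\rangle\subset G}P_{x}P_{y},\qquad
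|F_{G}\rangle=\bigotimes_{x\in G}|M\rangle ,
\label{H}
\end{equation}
where $\langle xy\rangle$ runs over nearest neighbour bonds. A wall between an undecayed and a decayed cell costs an energy $\sigma(P_{x}-P_{y})^{2}$. This is of the form (\ref{H}) with $J=-2\sigma$, once the one--cell terms are included in $H_{0}$. We allow both signs of $J$.

We shall need the quantities
\begin{equation}
I=\int_{0}^{\infty}\!A(u)^{2}du=\iint\frac{\omega(E)\omega(E')}{E+E'}\,dE\,dE',\qquad
J_{\rm eff}=\frac{J}{1+JI},
\label{I}
\end{equation}
and $q=2D|J|I$. The integral $I$ is finite because $\lambda>-\frac12$, and $J_{\rm eff}$ is the two--cell $T$--matrix at the threshold. The Schwarz inequality gives $P_{x}P_{y}\le I(H_{0,x}+H_{0,y})$, whence
\begin{equation}
(1-q)\sum_{x}H_{0,x}\le H_{G}\le(1+q)\sum_{x}H_{0,x}.
\label{hardy}
\end{equation}
So for $q<1$ the interaction does not shift the true vacuum energy, which remains zero.

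\section{Instantaneous energy density of the interacting system}

Let $a_{G}(t)=\langle F_{G}|e^{-itH_{G}}|F_{G}\rangle$. We apply the definition of \cite{source} to the whole system and take the limit along growing cubes, at fixed $t$:
\begin{equation}
h(t)=\lim_{G}\frac{1}{|G|}\,\frac{i}{a_{G}(t)}\frac{\partial a_{G}(t)}{\partial t}
={\cal E}(t)-\frac{i}{2}\gamma(t).
\label{h}
\end{equation}
Thus ${\cal E}(t)$ and $\gamma(t)$ are the instantaneous energy and decay rate per cell.

\begin{theorem}
For every $D$ and every $\omega$ as in Sec.~2 there is $J_{0}>0$ with the following property. For real $J$ with $|J|\le J_{0}$ there is a finite $T_{*}$ such that $a_{G}(t)\neq0$ for all finite $G$ and all $t\ge T_{*}$. The limit (\ref{h}) exists for $t\ge T_{*}$. As $t\to\infty$, $\gamma(t)=2(\lambda+1)/t+o(1/t)$, and the energy behaves as follows.

(a) If $\lambda>0$, then for every $\delta<\min(2\lambda,1)$
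\begin{equation}
{\cal E}(t)=-\frac{c_{2}(J)}{t^{2}}+O(t^{-2-\delta}).
\label{a}
\end{equation}
The coefficient is analytic in $J$ and is given to all orders by (\ref{c2}) below. In particular
\begin{equation}
c_{2}(J)=c_{2}-4D(\lambda+1)J\iint\frac{\omega(E)\omega(E')}{(E+E')^{2}}\,dE\,dE'+O(J^{2}).
\label{first}
\end{equation}

(b) If $\lambda=0$, then
\begin{equation}
{\cal E}(t)=\big[\,4DJ_{\rm eff}\,\eta_{0}^{2}+o(1)\big]\,\frac{\ln t}{t^{2}} .
\label{b}
\end{equation}

(c) If $-\frac12<\lambda<0$, then with $\nu=2\lambda+1$
\begin{equation}
{\cal E}(t)=\Big[DJ_{\rm eff}A_{0}^{2}\,\cos(\pi\lambda)\,\frac{\nu\,\Gamma(-\nu)^{2}}{\Gamma(-2\nu)}+o(1)\Big]\,\frac{1}{t^{2+2\lambda}} .
\label{c}
\end{equation}
\end{theorem}

The coefficients in (\ref{b}) and (\ref{c}) are exact in $J$. For $J\neq0$ they do not vanish, except at $\lambda=-\frac14$.

The origin of the three cases can be seen in first order. If a free cell is found in $|M\rangle$ at time $t$, the value of its projector at an earlier time $u$ is $a(u)a(t-u)/a(t)$. One bond therefore adds
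\[
-iJ\int_{0}^{t}\Big[\frac{a(u)\,a(t-u)}{a(t)}\Big]^{2}du
\]
to $\ln a_{G}(t)$. The ends of the interval give a constant and a term $1/t$. The interior, where two neighbours return to the false vacuum together, gives $t^{-1-2\lambda}$. The ends dominate for $\lambda>0$, the interior dominates for $\lambda<0$, and at $\lambda=0$ they combine into $\ln t/t$.

A false vacuum is a very narrow resonance, so a theorem requiring $J$ to be smaller than the width would be of little use. No such restriction is needed. Consider
\begin{equation}
\omega(E)=\frac{N}{2\pi}\,\frac{\Gamma_{0}\,(E/E_{0})^{\lambda}f(E/E_{0})}{(E-E_{0})^{2}+\Gamma_{0}^{2}/4},
\label{BW}
\end{equation}
where $N$ normalizes $\omega$. The form factor $f$ is holomorphic near the closed sector $|\arg E|\le\pi/4$ and positive on $[0,\infty)$. It satisfies $f(1)=1$, and $|E^{\lambda}f(E)|\le C|E|^{1-\delta_{0}}$ for large $E$ in the sector. The Breit--Wigner distribution used in \cite{source,ku2} has $\lambda=0$ and $f=1$.

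\begin{theorem}
There is $c>0$, depending only on $D$, $\lambda$ and $f$, such that for all $0<\Gamma_{0}\le cE_{0}$ Theorem 1 holds for (\ref{BW}) with $J_{0}=cE_{0}$.
\end{theorem}

Thus the ratio $|J|/\Gamma_{0}$ can be arbitrarily large. The scale $E_{0}$ cannot be improved. For $J<-E_{0}/D$ and small $\Gamma_{0}$, a product of states concentrated near $E_{0}$ has an energy per cell close to $E_{0}+DJ<0$, and the decayed cells no longer form the true vacuum.

\section{Connections with cosmology}

Let $v_{0}$ be the volume of a cell. Following \cite{source}, we identify the vacuum energy density with the instantaneous energy per unit volume. Then
\[
\Lambda(t)=\Lambda_{bare}+\frac{8\pi G_{N}}{v_{0}}\,{\cal E}(t).
\]
For $\lambda>0$, and in particular for the value $\lambda=\frac12$ of two--particle decays, Theorem 1 gives
\[
\Lambda(t)\simeq\Lambda_{bare}+\frac{d}{t^{2}},\qquad d=-\frac{8\pi G_{N}}{v_{0}}\,c_{2}(J).
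\]
The law of \cite{source} therefore holds in infinite volume, with a coefficient which does not involve the size of the system. By (\ref{first}), a small positive wall energy lowers $d$.

For the Breit--Wigner distribution one has instead
\begin{equation}
\Lambda(t)-\Lambda_{bare}\simeq\frac{8\,G_{N}D}{\pi v_{0}}\,
\frac{N^{2}\Gamma_{0}^{2}\,J_{\rm eff}}{(E_{0}^{2}+\Gamma_{0}^{2}/4)^{2}}\;\frac{\ln t}{t^{2}} .
\label{LBW}
\end{equation}
So for $J\ne0$ the product $t^{2}[\Lambda(t)-\Lambda_{bare}]$ has no finite limit, and $\Lambda_{bare}$ is approached from below when the wall energy is positive. For a narrow resonance this is a matter of principle rather than of observation: the term (\ref{LBW}) exceeds the one--cell term only when $\ln(E_{0}t)$ is of order $E_{0}^{3}/(|J|\Gamma_{0}^{2})$. In case (c), for $\lambda\ne-\frac14$, the exponent itself changes and lies between $1$ and $2$.

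In (\ref{H}) every cell has its own continuum, so the false vacuum has no overlap with a normalizable ground state. Some feature of this kind is necessary for a power--law tail per unit volume. To see this, take any systems of volume $V$ with ground state energy zero, and suppose that the initial state is found in the ground state with probability at least $e^{-CV}$. The function $\langle e^{-sH}\rangle$ is bounded by one for $\Re\,s\ge0$, and it is at least $e^{-CV}$ for $s>0$. The Poisson inequality for its logarithm gives, for $s,T>0$,
\[
\frac{2}{\pi}\int_{T}^{\infty}\frac{s}{s^{2}+t^{2}}\,\Big[-\frac{\ln|a_{V}(t)|}{V}\Big]\,dt\le C .
\]
Suppose that the bracket converges to ${\cal F}(t)$ for $t\ge T$. Fatou's lemma, followed by $s\to\infty$, yields $\liminf_{t\to\infty}{\cal F}(t)\le C$. A decay rate per unit volume proportional to $1/t$ would make ${\cal F}$ grow as $\ln t$, so it is excluded for all such systems.

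\section{Final Remarks}

Within the model (\ref{H}) we have replaced the division by the volume with a proof. The late time law of the interacting system has been found for all $\lambda>-\frac12$, apart from the value $\lambda=-\frac14$, where (\ref{c}) gives only an upper bound. The $1/t^{2}$ law is stable for $\lambda>0$. It is unstable for the very distribution with which it is usually illustrated.

The results have the following limits. We assume that $\eta$ is analytic, whereas \cite{source} needs only finitely many derivatives. The constant in Theorem 2 is small, and the regime in which a critical bubble spans many cells is not covered. Decay products do not move between cells. The time $T_{*}$ is independent of the volume, as Krauss and Dent expected of the crossover time, but we have not shown that it is of the order of their estimate. Finally, gravity is absent. The identification of $\Lambda(t)$ with the instantaneous energy, rather than with the conserved mean energy, is taken over from \cite{source} as a hypothesis.

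\section*{Appendix}

The Dyson series of $a_{G}(t)$ in real time has terms of relative size $J/\Gamma_{0}$. We therefore evolve along a broken line in complex time. Its two end segments are Euclidean, and there the small parameter is $JI$. On the middle segment we use an operator inequality instead of an expansion.

Several ingredients are borrowed. These are complex scaling \cite{ac}, smoothness estimates in the spirit of Kato \cite{kato}, Finner's inequality \cite{finner}, the polymer expansion \cite{kp}, and the ``one long jump'' principle of renewal theory \cite{cnw}. Expansions in pair collisions like that of A.3 are also used for directed polymers \cite{csz}.

We put $\nu=2\lambda+1>0$ and $\epsilon=[16e^{2}D(D+1)]^{-1}$. Unless stated otherwise, the positive constants $C,c$ may depend on $\omega$, $D$ and $J$, but not on $s$ or on the sets of cells.

\subsection*{A.1. Complex energies and the conditions on $J$}

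We use a $\sigma$--finite measure space, a complex function $z$ on it, a function $r\in L^{2}$ and an angle $0<\alpha\le\theta/2$ such that
\begin{equation}
A(s)=\int r^{2}e^{-sz}\quad(s\ge0),\qquad -\pi/4\le\arg z\le-2\alpha .
\label{rep}
\end{equation}
Put $n=ie^{i\alpha}$ and $K=\Re\,(nz)>0$. Let $(\psi,\psi')=\int\psi\psi'$ be the bilinear pairing, and let $\tilde P\psi=(r,\psi)\,r$. For two cells put $\chi=r\otimes r$ and $\|\psi\|_{-}=\|(K_{1}+K_{2})^{-1/2}\psi\|$. The proof of Theorem 1 needs only that $\|\chi\|_{-}<\infty$ and that
\begin{equation}
|J|\,\big|\Re\,\langle\psi,n\tilde P_{1}\tilde P_{2}\psi\rangle\big|\le\frac{1}{4D}\langle\psi,(K_{1}+K_{2})\psi\rangle,\qquad q\le\frac{\epsilon^{2}}{16}.
\label{cond}
\end{equation}

For general $\omega$ take the space $(0,\infty)$, with $z=Ee^{-i\theta}$, $r^{2}=\omega(z)e^{-i\theta}$ and $\alpha=\theta/2$. Then $\|\chi\|_{-}<\infty$ because $\lambda>-\frac12$. Moreover
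\[
|\langle\psi,\tilde P_{1}\tilde P_{2}\psi\rangle|\le\|\chi\|_{-}^{2}\,\langle\psi,(K_{1}+K_{2})\psi\rangle ,
\]
so (\ref{cond}) holds for small $|J|$.

\medskip\noindent{\it The distribution (\ref{BW}).} To obtain Theorem 2 we verify (\ref{cond}) uniformly in the width. In this part $E_{0}=1$, $\Gamma_{0}\le\frac14$, and constants do not depend on $\Gamma_{0}$ or $J$. Note that $N\to1$ as $\Gamma_{0}\to0$. Take $\theta=\Gamma_{0}/4$ and $\alpha=\Gamma_{0}/8$, and move the energy contour to the curve
\[
z(E)=Ee^{-i\vartheta(E)},\qquad\vartheta(E)=\Gamma_{0}+\frac{E}{2(1+E)},\qquad r^{2}=\omega(z)\,z'(E).
\]
This crosses the pole $z_{0}=1-i\Gamma_{0}/2$. We add it to the space as a point of unit mass, with $r^{2}=Nz_{0}^{\lambda}f(z_{0})$ and, by convention, $\vartheta=\Gamma_{0}$. Then (\ref{rep}) holds.

The curve stays at a distance at least $c(1+E)$ from $z_{0}$ and $\bar z_{0}$. Hence on it $|r|^{2}\le C\Gamma_{0}E^{\lambda}(1+E)^{-\lambda-1-\delta_{0}}$, and therefore
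\begin{equation}
\iint\frac{|\chi|^{2}}{|z_{1}|+|z_{2}|}\le C,\qquad\iint_{(z_{1},z_{2})\neq(z_{0},z_{0})}|\chi|^{2}\le C\Gamma_{0}.
\label{two}
\end{equation}
The first bound gives $I=\iint\chi^{2}/(z_{1}+z_{2})\le C$.

Choose the root $r$ with $\Re\,r\ge0$. Then $|\Im\,r|\le C\vartheta|r|$ everywhere. Indeed $\arg r^{2}=O(\vartheta)$ at the pole and for small $E$, while $\vartheta\ge c$ on the rest of the curve. Also $K=|z|\sin(|\arg z|-\alpha)\ge c|z|\vartheta$, which implies $K\ge c\Gamma_{0}|z|$ and $\vartheta\le\Gamma_{0}+C\sqrt K$. Thus
\[
|\Im\,\chi|\le C\big(\Gamma_{0}+\sqrt{K_{1}+K_{2}}\,\big)|\chi| ,
\]
and the square root can be omitted at $(z_{0},z_{0})$. Together with (\ref{two}) this gives
\[
\|\chi\|_{-}^{2}\le C/\Gamma_{0},\qquad\|\Im\,\chi\|_{-}^{2}\le C\Gamma_{0}.
\]

The kernel of $n\tilde P_{1}\tilde P_{2}$ is symmetric, so its Hermitian part has the real part of that kernel. With $\chi=\chi_{R}+i\chi_{I}$ it equals
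\[
-\sin\alpha\,\big(|\chi_{R}\rangle\langle\chi_{R}|-|\chi_{I}\rangle\langle\chi_{I}|\big)-\cos\alpha\,\big(|\chi_{R}\rangle\langle\chi_{I}|+|\chi_{I}\rangle\langle\chi_{R}|\big).
\]
Its form bound relative to $K_{1}+K_{2}$ is at most $\alpha\|\chi\|_{-}^{2}+2\|\chi\|_{-}\|\chi_{I}\|_{-}\le C$. So (\ref{cond}) holds for $|J|\le c$, as required.

\medskip\noindent{\it Continuation in time.} In either case put $\tilde H_{G}=\sum_{x}z_{x}+J\sum\tilde P_{x}\tilde P_{y}$. The first term generates a holomorphic semigroup in $-\pi/4<\arg s<\pi/2+2\alpha$, and the second is bounded. So $e^{-s\tilde H_{G}}$ is a holomorphic semigroup in the same sector. For $s>0$,
\[
Z_{G}(s):=\langle F_{G}|e^{-sH_{G}}|F_{G}\rangle=\big(r^{\otimes G},e^{-s\tilde H_{G}}r^{\otimes G}\big),
\]
because the two convergent Dyson series consist of the same products of $A$'s. This identity and $Z_{G}(\bar s)=\overline{Z_{G}(s)}$ continue $Z_{G}$ to $|\arg s|<\pi/2+2\alpha$, with $a_{G}(t)=Z_{G}(it)$.

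\subsection*{A.2. The middle segment}

Let $X$ be a finite set of cells, and let $\ell,p_{x},p'_{x}\ge0$. Expand
\[
\Big(\bigotimes_{x\in X}e^{-p'_{x}z}r,\;e^{-n\ell\tilde H_{X}}\bigotimes_{x\in X}e^{-p_{x}z}r\Big)
\]
in the Dyson series. Let ${\cal A}_{X}(p,p')$ be the sum of the terms in which every cell takes part in at least one vertex. Thus ${\cal A}_{\emptyset}=1$, and ${\cal A}_{X}=0$ if $|X|=1$. Each vertex carries a factor $-nJ$. A cell with vertices at $0<u_{1}<\dots<u_{j}<\ell$ contributes
\begin{equation}
A(p_{x}+nu_{1})\,A(n(u_{2}-u_{1}))\cdots A(p'_{x}+n(\ell-u_{j})).
\label{chain}
\end{equation}

\begin{lemma}
Let $\beta(p)=(1+p)^{-\lambda-3/4}$. Then, uniformly in $\ell$,
\[
|{\cal A}_{X}(p,p')|\le\prod_{x\in X}C\beta(p_{x})\beta(p'_{x}).
\]
\end{lemma}

\begin{proof}
Put $\xi_{x}(u)=A(p_{x}+nu)/\beta(p_{x})$ and $\zeta_{x}(u)=A(p'_{x}+n(\ell-u))/\beta(p'_{x})$. Since $|p+nu|\ge c(p+u)$, the integrals of $|\xi_{x}|^{4}$ and $|\zeta_{x}|^{4}$ over $[0,\ell]$ are at most $C$.

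Add to each cell two orthonormal states, $\mathsf{in}$ and $\mathsf{out}$, on which $z=K=0$. Define
\[
\hat P_{x}(u)\psi=\big(r+\xi_{x}(u)\,\mathsf{in},\,\psi\big)\,\big(r+\zeta_{x}(u)\,\mathsf{out}\big),\qquad
\hat H(u)=\sum_{x}z_{x}+J\sum_{\langle xy\rangle}\hat P_{x}\hat P_{y}.
\]
Let ${\cal U}'=-n\hat H(u){\cal U}$ with ${\cal U}(0)=1$. A cell leaves $\mathsf{in}$ at its first vertex and can end in $\mathsf{out}$ only through its last one. Comparison of the Dyson series with (\ref{chain}) gives
\[
{\cal A}_{X}=\langle\mathsf{out}^{\otimes X},{\cal U}(\ell)\,\mathsf{in}^{\otimes X}\rangle\prod_{x}\beta(p_{x})\beta(p'_{x}).
\]
It remains to show that $\|{\cal U}(\ell)\|\le C^{|X|}$.

For a bond $b=\langle xy\rangle$ put
\[
k_{b}(u)=k_{0}^{2}\big(|\xi_{x}|^{4}+|\xi_{y}|^{4}+|\zeta_{x}|^{4}+|\zeta_{y}|^{4}\big),\qquad Q_{b}=K_{x}+K_{y}+k_{b},
\]
with a constant $k_{0}$ to be chosen. The function $v\mapsto\int|r|^{2}e^{-vK}$ has the norm $\|\chi\|_{-}$ in $L^{2}(0,\infty)$. Integrating it against $e^{-kv}$ and using the Schwarz inequality gives $\int|r|^{2}/(K+k)\le\|\chi\|_{-}/\sqrt{2k}$.

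If $k_{b}=0$, then $\hat P_{x}\hat P_{y}=\tilde P_{x}\tilde P_{y}$. Otherwise the vector $\chi'=(r+\xi_{x}\mathsf{in})\otimes(r+\xi_{y}\mathsf{in})-\chi$ satisfies
\[
\|Q_{b}^{-1/2}\chi'\|^{2}\le\frac{|\xi_{x}\xi_{y}|^{2}}{k_{b}}+\frac{(|\xi_{x}|^{2}+|\xi_{y}|^{2})\,\|\chi\|_{-}}{\sqrt{2k_{b}}}\le\frac{1}{k_{0}^{2}}+\frac{\|\chi\|_{-}}{k_{0}}=:\tau^{2}.
\]
The same holds with $\zeta$ and $\mathsf{out}$. Hence the form bound of $\hat P_{x}\hat P_{y}-\tilde P_{x}\tilde P_{y}$ relative to $Q_{b}$ is at most $2\tau\|\chi\|_{-}+\tau^{2}$. Choose $k_{0}$ so large that $|J|$ times this number is at most $1/(4D)$. With (\ref{cond}) we get
\[
\Re\,\langle\psi,nJ\hat P_{x}\hat P_{y}\psi\rangle\ge-\frac{1}{2D}\langle\psi,Q_{b}\psi\rangle .
\]
Each cell belongs to at most $2D$ bonds, so $\Re\,\langle\psi,n\hat H\psi\rangle\ge-(2D)^{-1}\sum_{b}k_{b}\|\psi\|^{2}$. Gronwall's inequality gives
\[
\|{\cal U}(\ell)\|\le\exp\Big[\frac{1}{2D}\sum_{b}\int_{0}^{\ell}k_{b}\,du\Big]\le C^{|X|}.\qedhere
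\]
\end{proof}

\subsection*{A.3. The Euclidean segments}

A {\it history} in a finite set $S$ is a sequence of $k\ge0$ bonds of $S$ with times $0<u_{1}<\dots<u_{k}$. If the cell $x$ takes part at the times $v_{1}<\dots<v_{j}$, put
\[
F_{x}=A(v_{1})A(v_{2}-v_{1})\cdots A(v_{j}-v_{j-1}),\qquad U_{x}=v_{j}.
\]
If it does not take part, put $F_{x}=1$ and $U_{x}=0$. Let $\mu_{S}$ be the signed measure $(-J)^{k}\prod_{x}F_{x}\,du_{1}\cdots du_{k}$ on histories. A prime will denote a second history. On $[0,\infty)$ define
\[
\Pi=\delta_{\{0\}}+\sum_{j\ge1}(2D|J|)^{j}(A^{2})^{*j}(u)\,du .
\]
Its mass is $(1-q)^{-1}$. Among $j$ numbers with sum $u$, one is at least $u/j$. Hence $(A^{2})^{*j}(u)\le CjI^{j-1}(1+u/j)^{-\nu-1}$, and summation over $j$ gives
\begin{equation}
d\Pi/du\le C(1+u)^{-\nu-1}\qquad(u>0).
\label{Pi}
\end{equation}

We use the following case of Finner's inequality \cite{finner}. If each variable of a product measure space occurs in exactly two of several non--negative functions, the integral of their product is at most the product of their $L^{2}$ norms, each taken over its own variables.

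Take one variable for each bond, namely its sets of times in the two histories, each set having the measure $\sum_{j}|J|^{j}d^{j}u/j!$. Merging the sets of the at most $2D$ bonds at $x$ produces a measure bounded by $\sum_{j}(2D|J|)^{j}d^{j}u/j!$. So for any $g_{x}\ge0$,
\begin{equation}
\iint\prod_{x\in S}g_{x}(U_{x},U'_{x})\,d|\mu_{S}|\,d|\mu'_{S}|\le\prod_{x\in S}\|g_{x}\|_{L^{2}(\Pi\otimes\Pi)} .
\label{finner}
\end{equation}

Write $Y_{x}=U_{x}+U'_{x}$, $W_{x}=\max(U_{x},U'_{x})$ and $W=\max_{x}W_{x}$. Let $\mathsf{m}_{S}$ be the restriction of $\mu_{S}\otimes\mu_{S}$ to the set where all $Y_{x}>0$. The indicator of $Y_{x}>0$ has the norm $[(1-q)^{-2}-1]^{1/2}\le\epsilon/2$. A vertex involves two cells, so $W>m$ implies $W_{x}>m$ for two of them. Therefore (\ref{Pi}) and (\ref{finner}) give
\begin{equation}
|\mathsf{m}_{S}|(1)\le(\epsilon/2)^{|S|},\qquad|\mathsf{m}_{S}|(W>m)\le C|S|^{2}(\epsilon/2)^{|S|}(1+m)^{-\nu}.
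\label{tail}
\end{equation}

\subsection*{A.4. Polymer weights}

From now on $|s|$ is large and $|\arg s|\le\pi/2+\alpha/2$, so that $A(s)\ne0$. Define
\begin{equation}
\Xi_{G}(s)=\frac{Z_{G}(s)}{A(s)^{|G|}},\qquad w_{s}(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,\Xi_{S'}(s).
\label{w}
\end{equation}
Then $\Xi_{G}=\sum_{S\subset G}w_{s}(S)$. The weight $w_{s}(S)$ is holomorphic in $s$, is translation invariant, and factorizes over the connected components of $S$. It is the sum of the Dyson terms in which exactly the cells of $S$ take part.

By reflection we may take $\arg s\ge0$. Write $s=2L+n\ell$. Then $\ell\ge0$ and $|s|\sin(\alpha/2)\le2L\le C|s|$. Expand each factor of
\[
e^{-s\tilde H}=e^{-L\tilde H}\,e^{-n\ell\tilde H}\,e^{-L\tilde H},
\]
counting the times of the final segment backwards. Let $X$ be the set of cells having a vertex on the middle segment. With $R_{s}(Y)=A(s-Y)/A(s)$ we obtain
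\begin{equation}
w_{s}(S)=\sum_{X\subset S}\iint_{W\le L}\frac{{\cal A}_{X}(L-U,L-U')}{A(s)^{|X|}}\prod_{x\in S\setminus X}R_{s}(Y_{x})\mathbf{1}_{Y_{x}>0}\;d\mu_{S}\,d\mu'_{S}.
\label{three}
\end{equation}

By (\ref{watson}) we can fix $0<\delta_{1}\le\frac12\sin(\alpha/2)$ so that, for $0\le Y\le2\delta_{1}|s|$,
\begin{equation}
|R_{s}(Y)|\le2,\qquad R_{s}(Y)=1+\frac{(\lambda+1)Y}{s}+O\Big(\frac{Y(1+Y)}{|s|^{2}}\Big).
\label{R}
\end{equation}
We apply Lemma 1 and (\ref{finner}) to (\ref{three}). There are three kinds of cells.

(i) A cell outside $X$ with $W_{x}\le\delta_{1}|s|$ gives a factor of norm at most $\epsilon$.

(ii) A cell outside $X$ with $W_{x}>\delta_{1}|s|$ gives a factor of norm at most $C|s|^{-\nu/2}$. Indeed, $|s-Y|\ge c(2L-Y)$. So where $\min(U_{x},U'_{x})\le L/2$ the function $R_{s}$ is bounded, and this region has $\Pi\otimes\Pi$ measure at most $C|s|^{-\nu}$. Where both times exceed $L/2$, the squared norm is at most
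\begin{equation}
C|s|^{\nu+1}\,|s|^{-2\nu-2}\int_{0}^{L}\!\!\int_{0}^{L}\frac{dp\,dp'}{(1+p+p')^{\nu+1}}\le C|s|^{-\nu}.
\label{both}
\end{equation}

(iii) A cell in $X$ gives a factor of norm
\[
\frac{C}{|A(s)|}\int_{[0,L]}\beta(L-u)^{2}\,d\Pi(u)\le C|s|^{(\nu+1)/2}L^{-\nu-1/2}\le C|s|^{-\nu/2}.
\]
Here we used $\beta(p)^{2}=(1+p)^{-\nu-1/2}$, split the integral at $L/2$, and applied (\ref{Pi}).

If not all cells are of kind (i), at least two are not. Such terms therefore add up to at most
\[
\sum_{j\ge2}\binom{|S|}{j}\epsilon^{|S|-j}\big(C|s|^{-\nu/2}\big)^{j}\le C(2\epsilon)^{|S|}|s|^{-\nu},
\]
as soon as $|s|$ exceeds a bound independent of $S$.

The remaining term is $\int_{W\le\delta_{1}|s|}\prod_{x}R_{s}(Y_{x})\,d\mathsf{m}_{S}$. By (\ref{R}), the product equals $1+(\lambda+1)\sum_{x}Y_{x}/s$ up to an error $C|S|^{2}2^{|S|}(1+W)^{2}/|s|^{2}$. Put $w_{\infty}(S)=\mathsf{m}_{S}(1)$. Using (\ref{tail}) and $|S|^{4}\le C2^{|S|}$ we find
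\begin{equation}
w_{s}(S)=w_{\infty}(S)+\frac{\lambda+1}{s}\int_{W\le\delta_{1}|s|}\sum_{x}Y_{x}\,d\mathsf{m}_{S}+O\big((2\epsilon)^{|S|}{\cal R}(s)\big).
\label{main}
\end{equation}
Here ${\cal R}(s)=|s|^{-\nu}$ for $\nu<2$, and ${\cal R}(s)=|s|^{-2}\ln|s|$ for $\nu\ge2$. A second use of (\ref{tail}) gives
\begin{equation}
|w_{s}(S)-w_{\infty}(S)|\le C(2\epsilon)^{|S|}\,|\varrho(s)|,
\label{rate}
\end{equation}
where $\varrho(s)=1/s$ for $\nu>1$, $\varrho(s)=\ln s/s$ for $\nu=1$, and $\varrho(s)=s^{-\nu}$ for $\nu<1$.

\subsection*{A.5. The infinite volume limit}

Consider translation invariant functions $w$ on finite connected sets, with the norm $\|w\|=\sup_{S}|w(S)|(4\epsilon)^{-|S|}$. Extend them multiplicatively over components, and put $\Xi_{G}[w]=\sum_{S\subset G}w(S)$.

At most $(2De)^{j}$ connected sets of $j$ cells contain a given cell. Hence for $\|w\|<1$ the sum of $|w(S')|e^{|S'|}$ over connected sets $S'$ meeting or adjacent to $S$ is at most
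\[
(2D+1)|S|\sum_{j\ge1}(8De^{2}\epsilon)^{j}=|S|.
\]
This is the condition of Koteck\'y and Preiss \cite{kp}. Their theorem states that $\Xi_{G}[w]\neq0$, and that $\ln\Xi_{G}[w]$ is a sum over clusters in which those containing a given cell have total absolute weight at most one. Thus the functions $\Phi_{G}[w]=|G|^{-1}\ln\Xi_{G}[w]$ are holomorphic and bounded by one on the unit ball. By translation invariance they converge along cubes to a holomorphic function $\Phi[w]$. By Cauchy's inequalities their derivatives converge too.

We have $\|w_{\infty}\|\le\frac18$ by (\ref{tail}). Hence, by (\ref{rate}), $\|w_{s}\|\le\frac12$ for all large $|s|$ in the sector. This proves that $a_{G}(t)\neq0$ for all $G$ and all $t\ge T_{*}$, with some finite $T_{*}$. Put $\varphi(s)=\Phi[w_{s}]$ and $\varphi_{\infty}=\Phi[w_{\infty}]$. By Vitali's theorem the limit (\ref{h}) exists, and
\begin{equation}
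h(t)=-\frac{A'(it)}{A(it)}-\varphi'(it).
\label{hphi}
\end{equation}
Taylor's formula gives
\begin{equation}
\varphi(s)=\varphi_{\infty}+\Phi'[w_{\infty}](w_{s}-w_{\infty})+O(|\varrho(s)|^{2}).
\label{taylor}
\end{equation}

The leading correction can now be read off from finite systems. Let ${\cal N}_{G}=\mu_{G}(1)$. Then ${\cal N}_{G}^{2}=\Xi_{G}[w_{\infty}]\ne0$. Suppose that for each finite $G$, as $s\to\infty$ in the sector or along a ray,
\begin{equation}
\Xi_{G}(s)={\cal N}_{G}^{2}\big[1+l_{G}\,\varrho(s)+o(\varrho(s))\big].
\label{lG}
\end{equation}
By (\ref{w}), $(w_{s}-w_{\infty})/\varrho(s)$ then converges on each $S$. By (\ref{rate}) it converges in norm, say to $w^{(1)}$. Clearly $\Phi'_{G}[w_{\infty}]w^{(1)}=l_{G}/|G|$. So (\ref{taylor}) yields
\begin{equation}
\lim_{s\to\infty}\frac{\varphi(s)-\varphi_{\infty}}{\varrho(s)}=\lim_{G}\frac{l_{G}}{|G|}.
\label{transfer}
\end{equation}

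\subsection*{A.6. The leading correction}

In calculations for a fixed $G$, constants may depend on $G$. Let $B_{G}$ be the number of bonds of $G$, so that $B_{G}/|G|\to D$ along cubes. Put $\Omega=-J_{\rm eff}A_{0}^{2}$, and let $\mathbf{1}_{b}$ be the indicator of the two cells of the bond $b$.

\begin{lemma}
Fix $G$ and $\delta>0$. Let $g_{m}$, $m\ge1$, be uniformly bounded measurable functions of $U=(U_{x})_{x\in G}$, vanishing when $\max_{x}U_{x}\le\delta m$. Suppose that for each bond $b$ and almost every $v>0$ one has $g_{m}(U^{(m)})\to g_{b}(v)$ whenever $U^{(m)}/m\to v\mathbf{1}_{b}$. Then
\[
\lim_{m\to\infty}m^{\nu}\int g_{m}\,d\mu_{G}=\Omega\,{\cal N}_{G}\sum_{b}\int_{0}^{\infty}g_{b}(v)\,v^{-\nu-1}dv .
\]
\end{lemma}

\begin{proof}
The bounds (\ref{Pi}) and (\ref{finner}) also hold with $2|J|$ in place of $|J|$. So histories with $k$ vertices contribute at most $C2^{-k}m^{-\nu}$, and we may pass to the limit for each sequence $b_{1},\dots,b_{k}$ separately.

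Put $u_{0}=0$. On the support of $g_{m}$ some gap $u_{j}-u_{j-1}$ exceeds $\delta m/k$. Let $j$ be the first such index. If $b_{j},\dots,b_{k}$ are not all equal, three cells have $U_{x}>\delta m/k$, and by (\ref{finner}) the contribution is $O(m^{-3\nu/2})$.

Otherwise they all equal some $b=\langle xy\rangle$. The weight is then that of the first $j-1$ vertices, whose last times we call $U^{-}$, multiplied by
\[
(-J)\,A(u_{j}-U^{-}_{x})\,A(u_{j}-U^{-}_{y})\prod_{i>j}(-J)A(u_{i}-u_{i-1})^{2}.
\]
Substitute $u_{j}-u_{j-1}=mv$, keeping the other gaps fixed. Then $U/m\to v\mathbf{1}_{b}$. The quantity $m^{\nu+1}A(u_{j}-U^{-}_{x})A(u_{j}-U^{-}_{y})$ is bounded by $Cv^{-\nu-1}$ and tends to $A_{0}^{2}v^{-\nu-1}$. The other factors are integrable and $v>\delta/k$, so dominated convergence applies. The sum over the earlier vertices is ${\cal N}_{G}$. The sum over the later ones is $\sum_{i\ge0}(-JI)^{i}=1/(1+JI)$.
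\end{proof}

For $\nu\ge1$, summing (\ref{main}) over $S\subset G$ and using (\ref{tail}) to change the cutoff gives
\begin{equation}
\Xi_{G}(s)={\cal N}_{G}^{2}+\frac{2(\lambda+1){\cal N}_{G}}{s}\sum_{x\in G}\int\min(U_{x},|s|)\,d\mu_{G}+O({\cal R}(s)).
\label{XiG}
\end{equation}

\medskip\noindent{\it Case (a): $\nu>1$.} By (\ref{tail}) the cutoff in (\ref{main}) can be removed. Thus $w_{s}=w_{\infty}+w^{(1)}/s+O(|s|^{-1-\delta})$ in norm, for every $\delta<\min(2\lambda,1)$. From (\ref{taylor}), (\ref{transfer}) and (\ref{XiG}),
\[
\varphi(s)=\varphi_{\infty}+\frac{c_{2}(J)-c_{2}}{s}+O(|s|^{-1-\delta}),
\]
where
\begin{equation}
c_{2}(J)=c_{2}+2(\lambda+1)\lim_{G}\frac{1}{|G|\,{\cal N}_{G}}\sum_{x\in G}\int U_{x}\,d\mu_{G}.
\label{c2}
\end{equation}
This number is real for real $J$. The bounds (\ref{tail}) hold uniformly for complex $J$ with $q\le\epsilon^{2}/16$. So the limit is analytic in $J$, and its Taylor coefficients can be computed term by term. Histories with one vertex give $-2DJ\int_{0}^{\infty}uA(u)^{2}du$ for the limit, which is (\ref{first}).

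\medskip\noindent{\it Case (b): $\nu=1$.} Here $A_{0}=\eta_{0}$. Lemma 2 with $g_{m}=\mathbf{1}_{U_{x}>m}$ gives $m\,\mu_{G}(U_{x}>m)\to\Omega\,{\cal N}_{G}\deg x$, where $\deg x$ is the number of bonds at $x$. The integral in (\ref{XiG}) equals $\int_{0}^{|s|}\mu_{G}(U_{x}>m)\,dm$. So (\ref{lG}) holds in the whole sector with $l_{G}=4\Omega B_{G}$, and
\[
\varphi(s)=\varphi_{\infty}+\big[4D\Omega+o(1)\big]\frac{\ln s}{s}.
\]

\medskip\noindent{\it Case (c): $\nu<1$.} First take $s$ real, so that $\ell=0$ and $L=s/2$. Then
\[
\Xi_{G}(s)-{\cal N}_{G}^{2}=\iint\Big[\mathbf{1}_{W\le s/2}\prod_{x}R_{s}(Y_{x})-1\Big]d\mu_{G}\,d\mu'_{G}.
\]
Fix $0<\delta<\delta_{1}$ and divide the integral into three parts.

Where $W\le\delta s$ the bracket is $O(W/s)$. By (\ref{tail}) this part is at most $C\delta^{1-\nu}s^{-\nu}$, with $C$ independent of $\delta$.

Where both histories extend beyond $\delta s$, either three cells have $W_{x}>\delta s$, or two cells have both $U_{x}>\delta s$ and $U'_{x}>\delta s$. In the first event (\ref{finner}) and the estimates (i), (ii) give $O(s^{-3\nu/2})$. In the second, each of the two cells has its squared norm bounded by the left side of (\ref{both}), with a constant depending on $\delta$. For $\nu<1$ this is $O(s^{-2\nu})$. So this part is $o(s^{-\nu})$.

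Where exactly one history extends beyond $\delta s$, the bracket is bounded. Fix the short history and apply Lemma 2 to the long one, with $m=s$ and
\[
g_{b}(v)=\mathbf{1}_{v>\delta}\big[\mathbf{1}_{v\le1/2}(1-v)^{-\nu-1}-1\big].
\]
Then integrate over the short history, by dominated convergence.

Letting $\delta\to0$ we obtain (\ref{lG}) for real $s$, with
\[
l_{G}=2\Omega B_{G}\Big\{\int_{0}^{1/2}\frac{(1-v)^{-\nu-1}-1}{v^{\nu+1}}\,dv-\frac{2^{\nu}}{\nu}\Big\}=\Omega B_{G}\,\frac{\Gamma(-\nu)^{2}}{\Gamma(-2\nu)}.
\]
The last equality is Euler's beta integral for $\nu<0$, and it extends to $0<\nu<1$ by analytic continuation.

By (\ref{rate}) and (\ref{taylor}), $s^{\nu}[\varphi(s)-\varphi_{\infty}]$ is bounded in the sector. By (\ref{transfer}) it has a limit along the real axis. Vitali's theorem, applied to the dilates of this function, gives the same limit uniformly in closed subsectors. Thus
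\[
\varphi(s)=\varphi_{\infty}+\Big[D\Omega\,\frac{\Gamma(-\nu)^{2}}{\Gamma(-2\nu)}+o(1)\Big]s^{-\nu}.
\]

\medskip
In all three cases the expansion of $\varphi$ is uniform on the discs $|s-it|\le t\sin(\alpha/4)$. By Cauchy's inequality it may be differentiated at $s=it$. Insert the derivative and (\ref{watson}) into (\ref{hphi}), and use $(it)^{-2}=-t^{-2}$ and $\Re\,(it)^{-\nu-1}=-\cos(\pi\lambda)\,t^{-2-2\lambda}$. The real part gives (\ref{a}), (\ref{b}) and (\ref{c}), and the imaginary part gives the formula for $\gamma(t)$. This proves Theorem 1. Since (\ref{cond}) was verified in A.1 uniformly in $\Gamma_{0}$, it also proves Theorem 2. \hfill$\square$

\end{document}
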